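\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{exs}[thm]{Examples}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\TL}{\mathrm{TL}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cI}{\mathcal I}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}

\begin{document}

\title[Decomposition numbers for towers]
{Decomposition numbers for towers of recollement:\\ alcoves, arms, and examples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The semisimplicity test of Cox, Martin, Parker and Xi for a tower of
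recollement uses only homomorphisms between standard modules in the top
two layers. We show that, for towers with a Markov trace whose first
walls lie on unbranched arms, the same data determine all decomposition
numbers, in any characteristic. The formula involves the Coxeter number
of a subgraph of the branching graph. We apply it to the contour
algebras, and show that the condition on arms cannot be dropped.
\end{abstract}
\maketitle

\section*{Introduction}

Let $A_0\subset A_1\subset\cdots$ be a tower of recollement in the sense
of Cox, Martin, Parker and Xi \cite{cmpx}. Each standard module
$\Delta_n(\lambda)$ has a level $|\lambda|\in\{n,n-2,\ldots\}$, which for
a diagram algebra counts propagating lines. We shall call the numbers
$$\dim\Hom(\Delta_n(\lambda),\Delta_n(\mu))\qquad
(|\lambda|=n,\ |\mu|=n-2)$$
the \emph{second layer} of the tower. They are usually easy to compute.
The main theorem of \cite{cmpx} (Theorem 1.1(ii) there) asserts that if
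the second layer vanishes then every $A_n$ is semisimple. In this paper
we ask what the second layer determines when it does not vanish.

Semisimplicity itself is now well understood. Goodman and Wenzl
\cite{gw} give an exact criterion, in terms of a Markov trace, for an
axiomatic class of towers; see also \cite{gg} for cellularity, and
\cite{rxy} for the cyclotomic Temperley--Lieb algebras. Decomposition
numbers have instead been found one tower at a time, for example for the
Temperley--Lieb algebras \cite{marbook,gwtl} and the blob algebras
\cite{mw,cgm}. The idea of recovering the non-semisimple theory from the
second layer is pursued for the Kadar--Yu algebras in \cite{km,mm},
where arms and Chebyshev polynomials already play a leading part. We
know of no earlier formula for decomposition numbers that follows from
axioms.

We prove such a formula for towers with a Temperley--Lieb action, a
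duality and a Markov trace. The second layer cuts out a subgraph
$\Gamma_0$ of the branching graph, bounded by vertices called walls.
Suppose that an unbranched arm $\omega=\omega_0,\omega_1,\ldots$ leaves
a wall $\omega$. Theorem \ref{main} states that
$$[\Delta_n(\mu):L_n(\omega_t)]=f^H_t(M)_{\mu\omega},$$
where $M$ is the adjacency matrix of the branching graph and $f_t^H$ is
an explicit polynomial. Here $H$ is the Coxeter number of $\Gamma_0$ if
this is a Dynkin diagram, and is infinite otherwise. If every wall has
an arm we obtain the whole decomposition matrix. The case with no walls
is the test of \cite{cmpx}. There is no restriction on the
characteristic or the loop parameter, and no semisimple deformation of
the tower is required.

Section \ref{markov} contains the axioms and the statement. In Section
\ref{excur} we show that multiplicities along an arm depend on the rest
of the tower only through certain spaces of Temperley--Lieb diagrams.
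In Section \ref{stein} we realise these spaces using Steinberg modules
for quantum $\mathfrak{sl}_2$, where the multiplicities are known, and
in Section \ref{proof} we complete the proof. Section \ref{contour}
treats the contour algebras $X^d_{n,m}$ of finite depth, whose
non-semisimple structure was left open in \cite{cmpx}. We find their
decomposition matrices in all cases considered there when $d=1$, and
away from finitely many explicit hyperplanes when $d>1$.

In Section \ref{discus} we test the hypotheses. Without the condition on
arms, the second layer does not determine the decomposition numbers.
Also, something must be added to the axioms of \cite{cmpx} even for the
semisimplicity test. Its proof tacitly uses a duality, present in the
usual examples, and we construct a tower for which the test fails.

\section{Markov towers}\label{markov}

Let $k$ be an algebraically closed field of characteristic $p$, where we
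put $p=\infty$ in characteristic zero. A tower of recollement consists
of finite-dimensional algebras $A_n$ $(n\geq0)$ and idempotents
$e_n\in A_n$ $(n\geq2)$ subject to the following axioms
\cite[Section 1]{cmpx}.
\begin{itemize}
\item[(A1)] $e_nA_ne_n\cong A_{n-2}$.
\item[(A2)] $A_n$ is quasi-hereditary, with the heredity chain generated
by the idempotents obtained by iterating (A1).
\item[(A3)] $A_n$ is a subalgebra of $A_{n+1}$.
\item[(A4)] $A_ne_n\cong A_{n-1}$ as an $(A_{n-1},A_{n-2})$-bimodule.
\end{itemize}
By (A1) the labels, or \emph{weights}, of the simple $A_{n-2}$-modules
are among those for $A_n$. The \emph{level} $|\lambda|$ is the least $n$
for which $\lambda$ occurs.
\begin{itemize}
\item[(A5)] The restriction of a standard module of level $l$ is
filtered by standard modules of levels $l\pm1$.
\item[(A6)] Each standard module of level $l\geq1$ is a section of a
module induced from a standard module of level $l-1$.
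\end{itemize}

Fix $\delta\in k$ and let $\TL$ be the Temperley--Lieb category. Its
objects are the tensor powers $V^r$ of one strand $V$, the space
$\TL(r,s)$ has as basis the planar diagrams from $r$ points to $s$
points, and a closed loop has value $\delta$. We call a tower of
recollement a \emph{Markov tower} if $A_0=k$ and $A_n=\End(n)$ in a
$k$-linear category $\cC$ with objects $0,1,2,\ldots$, with no non-zero
morphisms between objects of opposite parity, such that the following
hold.
\begin{itemize}
\item[\bf(M1)] \emph{$\TL$ acts on $\cC$ from the right, with
$n\otimes V=n+1$. The inclusion in {\rm(A3)} is $a\mapsto a\otimes V$,
and {\rm(A1)} comes from an isomorphism between $n-2$ and the image of
$e_n$.}
\item[\bf(M2)] \emph{There is an anti-involution $*$ of $\cC$ which fixes
objects, is compatible with turning Temperley--Lieb diagrams upside
down, and makes all simple $A_n$-modules self-dual.}
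\item[\bf(M3)] \emph{The maps $\tr:A_n\to A_0=k$ given by closing all
strands on the right satisfy $\tr(fg)=\tr(gf)$ for all $f:i\to j$ and
$g:j\to i$.}
\end{itemize}
These conditions are close to those in \cite{gw}. They hold for the
quasi-hereditary Temperley--Lieb, blob, contour and Brauer towers.

We work with $\cC$-modules, that is, contravariant linear functors from
$\cC$ to vector spaces. Globalisation assembles the standard
$A_n$-modules into modules $\Delta(\lambda)$, with projective covers
$P(\lambda)$. The finitely generated projectives form the additive
idempotent completion $\cP$ of $\cC$, to which $*$ and $\tr$ extend.
The action of $\TL$ extends to all modules, and we write $YV$ for
$Y\otimes V$. Cups and caps give isomorphisms
$\Hom(YV,Z)\cong\Hom(Y,ZV)$, which we call \emph{bending}. Thus
$Y\mapsto YV$ is self-adjoint and exact, and it is restriction:
$(YV)(n)=Y(n+1)$.

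By (M2) and Brauer--Humphreys reciprocity we have
\begin{equation}\label{bgg}
D_{\mu\lambda}:=[\Delta_n(\mu):L_n(\lambda)]
=\dim\Hom(P(\lambda),\Delta(\mu))=(P(\lambda):\Delta(\mu))
\end{equation}
for every $n$ at which both weights occur. This vanishes unless
$\mu=\lambda$ or $|\mu|<|\lambda|$. If $|\mu|=n-2$ then the radical of
$\Delta_n(\mu)$ is a module for the semisimple algebra $A_n/A_ne_nA_n$.
So the second layer consists of the $D_{\mu\lambda}$ with
$|\lambda|=|\mu|+2$.

By (A2) and (A5) there are exact sequences
\begin{equation}\label{branch}
0\to\bigoplus_{|\mu|=|\lambda|-1}\Delta(\mu)^{M_{\mu\lambda}}\to
\Delta(\lambda)V\to
\bigoplus_{|\mu|=|\lambda|+1}\Delta(\mu)^{M_{\mu\lambda}}\to0.
\end{equation}
Here $M_{\mu\lambda}=\dim\Hom(\Delta(\lambda)V,\nabla(\mu))$, with
$\nabla(\mu)$ the dual of $\Delta(\mu)$, so $M$ is symmetric. It is the
adjacency matrix of the \emph{branching graph} $\Gamma$. This graph has
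one vertex $\emptyset$ of level $0$, and is connected by (A6). We speak
of upper and lower neighbours according to level.

Call a weight \emph{singular} if it has an upper neighbour $\lambda$
such that $D_{\mu\lambda}\neq0$ for some $\mu$ of level $|\lambda|-2$.
The \emph{alcove} $\Gamma_0$ is the component of $\emptyset$ in the graph
obtained by deleting the singular weights. A \emph{wall} is a singular
weight adjacent to $\Gamma_0$. Let $H$ be the Coxeter number of
$\Gamma_0$ if this is a finite Dynkin diagram of type $A$, $D$ or $E$,
and let $H=\infty$ otherwise. An \emph{arm} at a wall $\omega$ is an
infinite path $\omega=\omega_0,\omega_1,\ldots$ of simple edges, with
$|\omega_t|=|\omega|+t$, such that $\omega_t$ has no further neighbours
for $t\geq1$, and all further neighbours of $\omega$ lie in $\Gamma_0$.
These notions depend only on $\Gamma$ and the second layer.

Define polynomials in $x=z+z^{-1}$ by
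$$U_n=\frac{z^{n+1}-z^{-n-1}}{z-z^{-1}},\qquad
C_n=z^n+z^{-n}\quad(n\geq1),\qquad C_0=1.$$
Let $\ell\leq\infty$ be the least positive integer with
$U_{\ell-1}(\delta)=0$. Put $p^{(0)}=1$ and $p^{(i)}=\ell p^{i-1}$ for
$i\geq1$. Each integer $v\geq0$ has a unique expansion
$v=\sum v_ip^{(i)}$ in the finite $p^{(i)}$, with $0\leq v_0<\ell$ and
$0\leq v_i<p$ for $i\geq1$. If $v\geq1$ has leading digit $v_j$, set
$$\theta_v=U_{v_jp^{(j)}-1}\prod_{i<j}C_{v_ip^{(i)}}.$$
Finally, for finite $K=p^{(j)}$ and for $K=\infty$, set
$$f_t^K=\theta_{K+t}/\theta_K,\qquad\qquad
f_t^\infty=\prod_iC_{t_ip^{(i)}}.$$
These are monic polynomials of degree $t$ in $\ZZ[x]$, and
$f_t^K=f_t^\infty$ when $t<K$.

\begin{thm}\label{main}
In any Markov tower, either $H=\infty$ or $H=p^{(j)}$ for some $j\geq1$.
Moreover:

(i) If $\lambda$ lies in the alcove or is a wall, then
$D_{\mu\lambda}=0$ for all $\mu\neq\lambda$.

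(ii) If $\omega_0,\omega_1,\ldots$ is an arm at a wall $\omega$, then for
all $t\geq0$ and all weights $\mu$ we have
$$D_{\mu\omega_t}=f_t^H(M)_{\mu\omega}.$$
If every wall has an arm, then (i) and (ii) give all decomposition
numbers of all the algebras $A_n$.
\end{thm}

The last sentence holds because $\Gamma$ is connected. We prove (i) at
once, by a form of Wenzl's argument \cite{wenzl}. Call $Y\in\cP$
\emph{negligible} if $\tr$ vanishes on $\End(Y)$. This property passes
to sums and summands and, by closing one strand, from $Y$ to $YV$.

\begin{lem}\label{alcove}
A weight $\sigma$ lies in $\Gamma_0$ if and only if $P(\sigma)$ is not
negligible. In that case its lower neighbours lie in $\Gamma_0$,
\begin{equation}\label{split}
P(\sigma)V\cong\bigoplus_\tau P(\tau)^{M_{\tau\sigma}},
\end{equation}
and $P(\tau)=\Delta(\tau)$ whenever $\tau$ is $\sigma$ or a neighbour of
$\sigma$.
\end{lem}

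\begin{proof}
Call $\sigma$ regular if $P(\sigma)$ is not negligible; $\emptyset$ is
regular. If $\tau$ is a lower neighbour of $\sigma$ then $P(\sigma)$ is
a summand of $P(\tau)V$ by \eqref{branch}. So lower neighbours of
regular weights are regular.

We prove the last two assertions for regular $\sigma$ by induction on
$|\sigma|$. We have $P(\sigma)=\Delta(\sigma)$, by induction or because
$\sigma=\emptyset$. Thus $\End P(\sigma)=k$, and the identity has
non-zero trace. Let $\tau$ be a lower neighbour. By \eqref{split} for
$\tau$, the trace pairing between $\Hom(P(\sigma),P(\tau)V)$ and
$\Hom(P(\tau)V,P(\sigma))$ has rank $M_{\sigma\tau}$. Bending preserves
the trace pairing, by (M3). Hence the composition pairing for maps
$P(\tau)\to P(\sigma)V\to P(\tau)$ has the same rank, and $P(\tau)$
occurs $M_{\sigma\tau}$ times in $P(\sigma)V$. By \eqref{branch} the
remaining summands have standard sections only of level $|\sigma|+1$,
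so they are standard. This completes the induction, and shows that
regular weights are not singular.

Now let $\omega$ be a non-regular neighbour of a regular weight
$\sigma$, necessarily an upper one. The object
$P(\omega)V=\Delta(\omega)V$ is negligible and has $\Delta(\sigma)$ as a
section. So it has a summand $P(\lambda)$ with $\lambda\neq\sigma$ and
$D_{\sigma\lambda}\neq0$. Then $\lambda$ is an upper neighbour of
$\omega$, and $\omega$ is singular. It follows that the regular weights
are exactly those in $\Gamma_0$.
\end{proof}

This proves Theorem \ref{main}(i). By \eqref{bgg}, there are no non-zero
maps between distinct projective standard modules. Call a direct sum of
$P(\sigma)$ with $\sigma\in\Gamma_0$ an \emph{alcove object}. A non-zero
map between alcove objects has an invertible component, and so
\begin{equation}\label{null}
\text{no non-zero map between alcove objects factors through a
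negligible object.}
\end{equation}

\section{Excursions}\label{excur}

We next isolate the structure present at a wall, in a form that also
applies to quantum groups. Let $\cA$ be an additive $k$-linear category
with a right action of $\TL$. A \emph{wall datum} in $\cA$ consists of
objects $W,N_0,N_1,\ldots$, a morphism $\iota:N_0\to WV$, and algebra
homomorphisms $\chi_t:\End(WV^t)\to k$ for $t\geq0$, with the following
properties.
\begin{itemize}
\item[\bf(W1)] \emph{$\End(W)=k$, $\Hom(W,N_s)=\Hom(N_s,W)=0$, and
$N_sV=N_{s+1}\oplus W^{\oplus b_s}$ for some integers $b_s$.}
\item[\bf(W2)] \emph{Every composite
$N_0\xrightarrow{\iota}WV\to N_s$ is zero.}
\item[\bf(W3)] \emph{For $r\geq1$, every morphism $W\to WV^r$ is a sum of
morphisms factoring through $\iota V^{r-1}$ or through one of the cups
$WV^{r-2}\to WV^r$.}
\item[\bf(W4)] \emph{$\chi_t$ kills every morphism factoring through
$WV^{t-2}$ or $N_0V^{t-1}$.}
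\end{itemize}
Objects with a negative power of $V$ are read as zero. By (W1) we regard
$N_s$ as a summand of $N_0V^s$. For $0\leq t\leq r$ let $\rho(r,t)$ be
the rank of the pairing
\begin{equation}\label{pair}
\Hom(WV^r,WV^t)\times\Hom(WV^t,WV^r)\to k,\qquad(f,g)\mapsto\chi_t(fg).
\end{equation}

An \emph{excursion} of length $s+2$ is a composite
$$g:\ W\longrightarrow N_sV\subseteq N_0V^{s+1}
\xrightarrow{\ \iota V^{s+1}\ }WV^{s+2}.$$
Its \emph{signature} is the linear form $\bar g$ on $\TL(s,0)$ whose
value at $c$ is obtained by applying $c$ to the inner $s$ strands and
then capping the outer two. Let $I_s\subseteq\TL(s,0)$ be the common
kernel of all signatures.

\begin{prop}\label{compare}
The rank $\rho(r,t)$ depends on the wall datum only through the spaces
$I_s$ with $s\leq r+t-2$. If these are zero, it is the rank of the
specialisation at $\delta$ of a matrix of integer polynomials which
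depends only on $r$ and $t$.
\end{prop}

\begin{proof}
For $g:W\to WV^a$ and $g':W\to WV^b$ put $g\cdot g'=(gV^b)\circ g'$. This
product is associative. A \emph{word} is a morphism
$$(W\otimes E)\circ(g_1\cdots g_u),$$
where $u\geq0$, the $g_i$ are excursions, and $E$ is a Temperley--Lieb
diagram. A product of words is a word.

We claim that $\Hom(W,WV^a)$ is spanned by words whose excursions have
total length at most $a$. By (W3) and induction we need only consider
morphisms factoring through $\iota V^{a-1}$. Iterating (W1) gives
$$N_0V^{a-1}=N_{a-1}\oplus\bigoplus_{s\leq a-2}(WV^{a-2-s})^{\oplus b_s},$$
and $\Hom(W,N_{a-1})=0$. So such a morphism is a sum of products
$g\cdot h$, with $g$ an excursion of length $s+2$ and
$h:W\to WV^{a-2-s}$. The claim follows by induction.

Next we apply a cap on two adjacent strands to a product of excursions.
There are four cases.

(a) On an excursion $g$ of length $2$, the cap gives the scalar $\bar g$.

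(b) On the first two or the last two strands of an excursion of length
$s+2>2$, the cap gives zero. Indeed, it produces a morphism $N_1\to W$
in the first case and a morphism $W\to N_{s-1}$ in the second.

(c) On strands $i,i+1$ of an excursion $g$ of length $s+2$, where
$2\leq i\leq s$, the cap gives an excursion. To see this, move the cap
past $\iota$. It sends $N_i\subseteq N_{i-2}V^2$ into $N_{i-2}$. If it
sends $N_j$ into $N_{j-2}$, then it sends $N_{j+1}$ into $N_{j-2}V$, and
hence into $N_{j-1}$ by (W1). So it sends $N_sV$ into $N_{s-2}V$. The new
signature is $c\mapsto\bar g(c\circ\cap_{i-1})$, where $\cap_{i-1}$ caps
points $i-1$ and $i$.

(d) Between the last strand of one excursion and the first strand of
the next, the cap gives zero. Indeed, it bends $W\to N_sV$ into a
morphism $WV\to N_s$ and composes this with $\iota$, so (W2) applies.

Now identify $\End(WV^t)$ with $\Hom(W,WV^{2t})$ by bending, and
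evaluate $\chi_t$ on a word. Using (a)--(d), we remove the caps of $E$
one at a time, always taking the leftmost innermost one. Suppose that
$E$ has no caps. If it has a cup within the first $t$ or the last $t$
points, then the endomorphism factors through $WV^{t-2}$ and $\chi_t$
vanishes. Otherwise the cups of $E$ are nested about the centre. If
$u=0$ we then have the identity. If $u>0$, the first strand is the first
strand of $g_1$, so the endomorphism factors through $N_0V^{t-1}$ and
$\chi_t$ vanishes. Thus the value of $\chi_t$ on a word is given by a
multilinear expression in the signatures which has integer coefficients
and is independent of the wall datum.

Finally, bend both spaces in \eqref{pair} into $\Hom(W,WV^{r+t})$.
Composition becomes the product followed by $r$ nested caps, so it takes
a pair of words to a word times a power of $\delta$. The signatures of
excursions of length $s+2$ fill out $I_s^\perp\subseteq\TL(s,0)^*$.
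Hence $\rho(r,t)$ is the rank of a fixed bilinear form on
$$\bigoplus_{E,\,s_1,\ldots,s_u}
\TL(s_1,0)^*\otimes\cdots\otimes\TL(s_u,0)^*,
\qquad\sum(s_i+2)\leq r+t,$$
restricted to the sum of the subspaces
$I_{s_1}^\perp\otimes\cdots\otimes I_{s_u}^\perp$. In the bases dual to
diagrams, the entries of this form are integer polynomials in $\delta$.
\end{proof}

We shall verify (W3) by means of the following lemma.

\begin{lem}\label{span}
Let $\cA$ be abelian. Suppose that objects $Q_{-1}=N_0$, $Q_0=W$,
$Q_1,\ldots$ lie in exact sequences
$$0\to Q_{j-1}\to Q_jV\to Q_{j+1}\to0\qquad(j\geq0),$$
the first injection being $\iota$, and that $\End(Q_j)=k$ and
$\Hom(Q_j,Q_{j+2})=0$ for $j\geq0$. Let $r\geq1$, and let $Y$ satisfy
$\Hom(Y,Q_r)=0$ and $\Ext^1(Y,Q_jV^s)=0$ for all $j$ and $s$. Then every
morphism $Y\to WV^r$ is a sum of morphisms factoring through
$\iota V^{r-1}$ or through a cup.
\end{lem}

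\begin{proof}
Let $\pi_j:WV^j\to Q_j$ be the composite of the given surjections. For
$j\geq1$, bending $Q_{j-1}V\to Q_j$ gives a non-zero map
$Q_{j-1}\to Q_jV$. By our hypotheses this is the given injection, up to
a scalar. So the last cup $WV^{j-1}\to WV^{j+1}$, followed by $\pi_jV$,
equals $\pi_{j-1}$ followed by that injection, up to a non-zero scalar.

Suppose that $f:Y\to WV^r$ is killed by $\pi_{j+1}V^{r-j-1}$, where
$j\geq1$. Then $(\pi_jV^{r-j})f$ lands in $Q_{j-1}V^{r-j-1}$. It lifts to
$WV^{r-2}$, because the kernel of $\pi_{j-1}V^{r-j-1}$ is filtered by
objects $Q_iV^s$. After subtracting a morphism through the $j$th cup, we
may therefore assume that $f$ is killed by $\pi_jV^{r-j}$. Starting from
$\pi_rf=0$, we arrive at a morphism killed by $\pi_1V^{r-1}$, and this
factors through $\iota V^{r-1}$.
\end{proof}

\section{Steinberg modules}\label{stein}

Write $\delta=-q-q^{-1}$, and consider the finite-dimensional type $1$
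modules for Lusztig's quantum group of $\mathfrak{sl}_2$ at $q$. Let $V$
be the natural module, and let $\Delta_q(n)$, $\nabla_q(n)$ and $T(n)$
be the Weyl, dual Weyl and indecomposable tilting modules of highest
weight $n$. We use the usual highest weight theory together with the
following facts \cite{donkin,stwz}.
\begin{itemize}
\item The tensor powers of $V$ form a copy of the braided category
$\TL$, and their indecomposable summands are the $T(n)$.
\item With $x$ the character of $V$, the character of $\nabla_q(n)$ is
$U_n$ and that of $T(v-1)$ is $\theta_v$.
\item There are exact sequences
$0\to\nabla_q(n-1)\to\nabla_q(n)V\to\nabla_q(n+1)\to0$, where
$\nabla_q(n)=0$ for $n<0$, and dually for Weyl modules.
\item For finite $K=p^{(j)}$, the Steinberg module $T(K-1)$ is simple,
and the simple module of highest weight $K$ has dimension $2$.
\end{itemize}

For finite $K=p^{(j)}$, let $\cI_K$ consist of the morphisms of tilting
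modules which factor through a sum of $T(n)$ with $n\geq K-1$. Put
$\cI_\infty=0$, and write $\cI_K(s,0)$ for $\cI_K\cap\TL(s,0)$. The next
lemma is known (see \cite{stwz}); we recall the argument for the sake of
the dimension count.

\begin{lem}\label{ideals}
The $\cI_K$ are precisely the tensor ideals of the category of tilting
modules. For $1<K<\infty$, the space $\cI_K(s,0)$ is zero if $s<2K-2$.
Its codimension in $\TL(s,0)$ is always the number of closed walks of
length $s$ at an end of a path with $K-1$ vertices.
\end{lem}

\begin{proof}
The $\theta_v$ with $v\geq K$ form a basis of the ideal $(U_{K-1})$ of
$\ZZ[x]$. So the $T(n)$ with $n\geq K-1$ are the summands of the modules
$T(K-1)V^r$. Hence $\cI_K$ is the tensor ideal generated by the identity
of $T(K-1)$, or equally by the evaluation $T(K-1)\otimes T(K-1)\to k$.
The character formula shows that $\Hom(T(n),k)$ has dimension $1$ if
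$n=2p^{(i)}-2$ for some $i$, and is zero otherwise. The evaluation is
therefore supported on the summand $T(2K-2)$. Thus each non-zero map
$T(n)\to k$ generates one of the nested ideals $\cI_K$. Every tensor
ideal is generated by maps to $k$, so the first two assertions follow.

The codimension of $\cI_K$ in $\Hom(T,k)$ is additive in $T$, and so
defines a linear form on $\ZZ[x]$. This vanishes on $(U_{K-1})$, and in
degrees below $K-1$ it is the coefficient of $U_0$. Since
$xU_n=U_{n-1}+U_{n+1}$, its value at $x^s$ is as stated.
\end{proof}

\begin{lem}\label{model}
For finite $K=p^{(j)}>1$ there is a wall datum with $W=T(K-1)$ and
$I_s=\cI_K(s,0)$ for all $s$, in which $\chi_t$ is the action on the
highest weight space.
\end{lem}

\begin{proof}
Put $Q_i=\nabla_q(K-1+i)$, so that $N_0=\nabla_q(K-2)$. As $W$ is a Weyl
module, Lemma \ref{span} gives (W3). Property (W4) holds for reasons of
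weight.

Suppose that $N_s$ is filtered by modules $\nabla_q(n)$ with $n\leq K-2$.
Then $N_sV$ is filtered by such modules and copies of $W$. There are no
extensions in either direction between $W$ and $\nabla_q(n)$ for
$n\leq K-1$, so the copies of $W$ split off. Let $N_{s+1}$ be the
complement. This gives (W1), and $b_s$ is the number of walks in Lemma
\ref{ideals}.

Any map $WV\to N_s$ kills the submodule $\Delta_q(K)$ generated by the
highest weight vector. The composite
$\Delta_q(K)\to WV\to\nabla_q(K)$ has two-dimensional image. Its kernel
therefore has dimension $K-1$, and so is the whole of $\iota(N_0)$. Thus
$\iota(N_0)\subseteq\Delta_q(K)$, which proves (W2).

We show next that $\cI_K(s,0)\subseteq I_s$. Take $c\in\cI_K(s,0)$ and an
excursion arising from a map $W\to N_sV$. Bending this map, and passing
to $WV/\Delta_q(K)$, gives
$$h:\Delta_q(K-2)\to\nabla_q(K-2)V^s.$$
It suffices to prove that $(1\otimes c)h=0$. Since $\Ext^1$ vanishes from
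Weyl modules to dual Weyl modules, $h$ is induced by a map
$\tilde h:T(K-2)\to T(K-2)V^s$. The endomorphism $(1\otimes c)\tilde h$
lies in $\cI_K$, so it is not invertible. It is therefore nilpotent, and
kills the highest weight vector, as required.

The excursions of length $s+2$ form a space of dimension $b_s$, which is
the codimension of $\cI_K(s,0)$. So it remains to show that an excursion
$g$ with $\bar g=0$ is zero. By induction on its length $r$, and cases
(a)--(c) in the proof of Proposition \ref{compare}, $g$ is killed by
every cap. Let $Z_r$ be the common kernel of the caps on
$N_0V^{r-1}\subseteq WV^r$, and put $Z_0=W$. Then $Z_1=N_0$, and
$Z_{r+1}$ is the kernel of the map $Z_rV\to Z_{r-1}$ obtained by bending
the inclusion $Z_r\to Z_{r-1}V$. A non-zero map
$\nabla_q(n)V\to\nabla_q(n+1)$ is unique up to a scalar, so
$Z_r\cong\nabla_q(K-1-r)$ by induction. Hence $\Hom(W,Z_r)=0$ for $r>0$,
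and $g=0$.
\end{proof}

We shall use the following standard fact about Krull--Schmidt
categories. Suppose that an indecomposable $P$ occurs exactly once in
$Z$, and that $\chi:\End(Z)\to k$ is an algebra homomorphism taking the
value $1$ on the corresponding idempotent. Then the multiplicity of $P$
in any $Y$ is the rank of the pairing $(f,g)\mapsto\chi(fg)$ on
$\Hom(Y,Z)\times\Hom(Z,Y)$.

\begin{prop}\label{ranks}
Let $K=p^{(j)}$ with $j\geq1$, or $K=\infty$. For any wall datum with
$I_s=\cI_K(s,0)$ for all $s$, we have
$$x^r=\sum_{t=0}^r\rho(r,t)f_t^K\qquad(r\geq0).$$
\end{prop}

\begin{proof}
Suppose that $K$ is finite. By Proposition \ref{compare} we may use the
datum in Lemma \ref{model}. There $\rho(r,t)$ is the multiplicity of
$T(K-1+t)$ in $T(K-1)V^r$, and we take characters.

Now let $K=\infty$ and fix $r$. If $\ell$ and $p$ are finite, choose
$K'=p^{(j)}>r+1$. Then $\cI_{K'}(s,0)=0$ for $s\leq2r-2$, and
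$f_t^{K'}=f_t^\infty$ for $t\leq r$. So Proposition \ref{compare} reduces
us to the first case.

In general we specialise. Let $R$ be the subring of $k$ generated by
$\delta$. For each $t\leq r$ choose a non-zero minor of maximal size in
the matrix of Proposition \ref{compare}. Let $y$ be the product of these
minors and of the non-zero elements among $i$ and $U_{i-1}(\delta)$ for
$1\leq i\leq r$. The finitely generated ring $R[y^{-1}]$ has a finite
residue field, over whose algebraic closure $\ell$ and $p$ are finite.
Passing to this field changes neither the ranks nor the set of
$p^{(i)}\leq r$, and the latter determines the $f_t^\infty$ with
$t\leq r$.
\end{proof}

\section{Decomposition numbers on an arm}\label{proof}

We return to a Markov tower. Let $\cS$ be the quotient of $\cP$ by the
morphisms factoring through negligible objects. By Lemma \ref{alcove}
and \eqref{null} it is semisimple, with simple objects indexed by
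$\Gamma_0$. Tilting modules act on $\cS$, and $V$ acts on its
Grothendieck group by the adjacency matrix $M_0$ of $\Gamma_0$.

\begin{lem}\label{coxeter}
Either $H=\infty$ or $H=p^{(j)}$ with $j\geq1$. For each non-zero
$Y\in\cS$, the morphisms $c$ of tilting modules with $Y\otimes c=0$ form
the ideal $\cI_H$.
\end{lem}

\begin{proof}
These morphisms form a proper right tensor ideal, which is two-sided by
the braiding. It is independent of $Y$, since every simple object of
$\cS$ is a summand of some $YV^r$. By Lemma \ref{ideals} it equals
$\cI_K$ for some $K>1$.

Suppose that $K$ is finite. Then $U_{K-1}(M_0)=0$. So $\Gamma_0$ has no
vertex at distance $K-1$ from $\emptyset$, and is a finite bipartite
graph with all eigenvalues in $(-2,2)$. It is therefore a Dynkin diagram,
with largest eigenvalue $2\cos(\pi/H)$ \cite[Chapter 1]{ghj}. This
eigenvalue is a root of $U_{K-1}$, so $H$ divides $K$.

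Conversely, suppose that $H$ is finite. Take $j$ maximal with
$p^{(j)}\leq H$, and let $v$ be the least multiple of $p^{(j)}$ with
$v\geq H$. Then $v<2H$, and $v$ has only one non-zero digit. So $T(v-1)$
acts by the matrix $U_{v-1}(M_0)$, whose entries must be non-negative.
Its eigenvalue on the positive Perron--Frobenius vector is
$$\sin(\pi v/H)/\sin(\pi/H)\leq0.$$
Hence the matrix is zero and $v=H$. Thus $T(H-1)$ acts as zero, and
$K\leq H$. It follows that $K=H$ in all cases.
\end{proof}

Fix an arm at a wall $\omega$, and put
$$W=P(\omega)=\Delta(\omega),\qquad
N_0=\bigoplus_{\sigma\in\Gamma_0}P(\sigma)^{M_{\sigma\omega}},\qquad
Q_t=\Delta(\omega_t)\quad(t\geq0).$$
The sequences \eqref{branch} put us in the setting of Lemma \ref{span},
with an injection $\iota:N_0\to WV$, and the condition on $\Ext^1$ holds
for every projective $Y$. Applying $*$ gives a similar description of
morphisms $WV^r\to Y$, in terms of caps and a map $\iota^*:WV\to N_0$.
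Since $W$ is negligible, \eqref{null} gives $\iota^*\iota=0$.

By \eqref{bgg}, the space $\Hom(WV^t,Q_t)$ is spanned by the surjection
$\pi_t$. So $P(\omega_t)$ occurs once in $WV^t$, and the corresponding
homomorphism $\chi_t$ is given by $\pi_t\phi=\chi_t(\phi)\pi_t$. It
satisfies (W4), because the standard sections of $WV^{t-2}$ and
$N_0V^{t-1}$ have level less than $|\omega_t|$. Also
$\chi_t(\phi V)=\chi_{t-1}(\phi)$.

The next lemma separates the arm from the rest of the tower.

\begin{lem}\label{separate}
(i) Every indecomposable summand of $WV^r$ is some $P(\omega_t)$ with
$t\leq r$.

(ii) Let $Y=P(\omega')$ for a wall $\omega'\neq\omega$. Then $\chi_t$
kills every morphism factoring through $YV^r$.
\end{lem}

\begin{proof}
(i) Any summand $P(\lambda)$ has $|\lambda|\leq|\omega_r|$. Suppose that
$\lambda$ is not on the arm, and take $r$ minimal. Then $r\geq1$ and
$\Hom(P(\lambda),Q_r)=0$. Apply Lemma \ref{span} to the inclusion of
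$P(\lambda)$, and its dual to the projection. As $\iota^*\iota=0$, the
identity of $P(\lambda)$ factors through a sum of copies of $WV^{r-2}$.
This contradicts minimality.

(ii) We show that $\chi_t(fg)=0$ for $f:YV^r\to WV^t$ and
$g:WV^t\to YV^r$, by induction on $r+t$. By Theorem \ref{main}(i) we have
$\Hom(Y,Q_j)=0$ for all $j\geq0$. This settles the case $r+t=0$.
Otherwise bend $f$ into a map $Y\to WV^{t+r}$ and apply Lemma
\ref{span}; treat $g$ dually.

A cup within the first $t$ strands contributes zero by (W4), and a cup
within the last $r$ strands contributes zero by induction. If $t\geq1$,
the term involving $\iota$ also contributes zero by (W4). We are then
left, if $r\geq1$, with $f=f'V$ and $g=g'V$, for which
$\chi_t(fg)=\chi_{t-1}(f'g')=0$. If $t=0$, we are left with the terms
involving $\iota$ and $\iota^*$. These give a composite
$$W\to N_0V\xrightarrow{\ g'V\ }YV^r\xrightarrow{\ f'V\ }N_0V\to W,$$
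and $f'g'=0$ by \eqref{null}, since $YV^{r-1}$ is negligible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
Define $N_{s+1}$ inductively as the sum of the alcove summands of
$N_sV$. By \eqref{split}, the other summands are projectives labelled by
walls. Let $\cA$ be the quotient of $\cP$ by the morphisms factoring
through sums of objects $P(\omega')V^r$, with $\omega'\neq\omega$ a wall.
The action of $\TL$ descends to $\cA$, and so do the $\chi_t$ by Lemma
\ref{separate}(ii). In particular we still have $\End(W)=k$. We obtain a
wall datum in $\cA$: (W1) holds by construction, (W2) by \eqref{null},
(W3) by Lemma \ref{span}, and (W4) was noted above. Its signatures and
ranks may be computed in $\cP$.

Let $c\in\TL(s,0)$, and let $c':N_s\to N_0$ be the restriction of
$N_0\otimes c$. Let $u:N_sV\to W$ be obtained by bending $\iota c'$. The
excursion arising from $h:W\to N_sV$ has signature $uh$ at $c$. Since
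$N_sV$ is a sum of projective standard modules, $uh=0$ for all $h$ if
and only if $u=0$. As $\iota$ is injective, this means that $c'=0$, or
equivalently that $N_0\otimes c=0$ in $\cS$. So $I_s=\cI_H(s,0)$ by
Lemma \ref{coxeter}.

By Lemma \ref{separate}(i) we have
$WV^r\cong\bigoplus_{t\leq r}P(\omega_t)^{\rho(r,t)}$. Counting sections
$\Delta(\mu)$, and then using Proposition \ref{ranks}, we find that
$$\sum_{t\leq r}\rho(r,t)D_{\mu\omega_t}=(M^r)_{\mu\omega}
=\sum_{t\leq r}\rho(r,t)f_t^H(M)_{\mu\omega}.$$
Since $\rho(r,r)=1$, the result follows by induction on $r$.
\end{proof}

\section{Contour algebras}\label{contour}

The contour algebra $X^d_{n,m}$ of \cite[Section 2]{cmpx} is spanned by
Temperley--Lieb diagrams whose lines of depth at most $d$ may carry
beads. Depth is measured from the eastern edge, and is never increased
by composition. Beads are counted modulo $m$, and a loop with $j$ beads
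has value $\delta_j$. As in \cite{cmpx}, we assume that $m$ is invertible
in $k$ and that some $\delta_j\neq0$. We take $1\leq d<\infty$.

Let $\nu$ be a primitive $m$th root of unity. The $m$ primitive
idempotents in the algebra of beads on a line will be called
\emph{colours}. A loop of colour $i$ has value
$$a_i=\frac1m\sum_{j=0}^{m-1}\nu^{ij}\delta_j,\qquad\text{and}\qquad
\delta:=\delta_0=a_1+\cdots+a_m.$$

These algebras form a tower of recollement \cite[Sections 2 and
3]{cmpx}. (If $\delta=0$, take for $e_n$ the product of the two
westernmost Temperley--Lieb generators when $n\geq3$, and build $e_2$
from arcs of a colour with $a_i\neq0$.) They form a Markov tower. The
category $\cC$ consists of diagrams with arbitrary numbers of nodes,
$\TL$ acts by adjoining undecorated diagrams on the west, and $*$ turns
diagrams over. Axiom (M3) holds because the closures of $fg$ and $gf$
have the same loops with the same beads.

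A weight is a word recording the propagating lines from east to west.
Letters in the first $d$ positions are colours, and any later letters
are a blank $\circ$. By the restriction rule in \cite[Section 3]{cmpx},
$\Gamma$ is the tree in which a word $\lambda$ is joined to the word
$\lambda^-$ obtained by deleting its last letter. So every wall of level
at least $d$ has an arm.

For a word of length at most $d$, written in maximal runs, put
$$w(i_1^{r_1}\cdots i_s^{r_s})=U_{r_1}(a_{i_1})\cdots U_{r_s}(a_{i_s}),$$
and for $|\lambda|=d$ put
$$w(\lambda\circ^t)=w(\lambda)U_t(\delta)-w(\lambda^-)U_{t-1}(\delta).$$

\begin{cor}\label{contourcor}
The alcove consists of the words all of whose prefixes have $w\neq0$.
For such a word $\lambda$ we have $P(\lambda)=\Delta(\lambda)$. For any
other word $\lambda$, let $\omega$ be the shortest prefix with
$w(\omega)=0$. If $|\omega|\geq d$ then
$$[\Delta_n(\mu):L_n(\lambda)]=f^H_{|\lambda|-|\omega|}(M)_{\mu\omega}$$
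for all weights $\mu$ of $X^d_{n,m}$. This gives the whole decomposition
matrix, for every $n$, provided that $U_j(a_i)\neq0$ for all $i$ and all
$1\leq j<d$. For $d=1$ there is no condition.
\end{cor}

\begin{proof}
By Lemma \ref{alcove} and Theorem \ref{main}, it is enough to show that
the identity of $P(\lambda)$ has trace $w(\lambda)$ whenever
$\lambda^-\in\Gamma_0$. We use induction on $|\lambda|$, so that $w$ is
non-zero on the proper prefixes of $\lambda$.

Suppose that $|\lambda|\leq d$. Then the Jones--Wenzl idempotent of
colour $i_j$ on $r_j$ strands exists for each run of $\lambda$. Place
these side by side. The resulting idempotent is killed by every arc, and
is congruent to the word $\lambda$ modulo diagrams with arcs. It is
therefore a primitive idempotent for $P(\lambda)$, and its trace is
$w(\lambda)$. For $|\lambda|>d$, taking traces in \eqref{split} gives the
value $\delta w(\lambda^-)-w(\lambda^{--})$, which is $w(\lambda)$.
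\end{proof}

\begin{exs}
Take $d=1$, so that $\Gamma$ is a star with $m$ infinite rays.

(i) For $m=2$ we have the blob algebra. If there is a wall and $\ell$ is
finite, then $\Gamma_0$ has type $A_{\ell-1}$ and $H=\ell$. This is the
situation of \cite{mw,cgm}.

(ii) Let $m\geq3$ and $\ell=\infty$, so that $f^H_t=C_t$, and let
$\omega$ be a wall. Using
$\sum_tC_t(x)z^t=(1-z^2)/(1-xz+z^2)$ we find
$$\sum_tD_{\emptyset\omega_t}z^t=\frac{(1-z^2)z^{|\omega|}}{1-(m-1)z^2}.$$
Thus $D_{\emptyset\omega_t}=(m-2)(m-1)^{j-1}$ when $t=|\omega|+2j$ and
$j\geq1$. In contrast to the blob algebra, the decomposition numbers
grow exponentially.

(iii) Let $p=2$, $m=3$ and $a_1=a_2=a_3=1$. Then $\ell=3$ and each ray
has a wall at level $2$. So $\Gamma_0$ has type $D_4$, and $H=6=\ell p$.
Values of $H$ other than $\ell$ and $\infty$ therefore do occur.
\end{exs}

\section{Discussion}\label{discus}

One might hope that in every Markov tower the decomposition numbers are
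determined by $k$, $\delta$, $\Gamma$ and the second layer. This is false,
even when $\Gamma$ is a tree.

\begin{ex}
Work over $\mathbb C$ with five colours, having loop values
$(a_1,\ldots,a_5)=(1,2,-2,2,-1)$. Divide the colours into two
\emph{classes} in one of the ways
$$\mathrm{(I)}\quad\{1\},\ \{2,3,4,5\},\qquad\qquad
\mathrm{(II)}\quad\{1,2,3\},\ \{4,5\}.$$
Consider planar diagrams in which each line of depth $1$ carries a
colour, and each deeper line carries a class, meaning the sum of its
colours. The arguments used for contour algebras apply unchanged, and
give two Markov towers with $\delta=2$. In both, a loop labelled by a
class has value $1$.

A weight is a colour followed by a word in the two classes. Encode it by
its first colour and the lengths of the maximal runs of letters of the
same class. This identifies the two branching graphs.

Let $|\lambda|=|\mu|+2=n$. Then $D_{\mu\lambda}$ is the nullity of the
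Gram matrix on the one-arc diagrams in $\Delta_n(\mu)$ whose northern
edge reads $\lambda$. The possible positions of the arc lie in a single
run of $\lambda$. If this run has length $2$, or if $\lambda$ and $\mu$
begin with different colours, then there is only one position and the
matrix is non-singular. Otherwise $\mu$ is obtained by shortening a run
of length $r\geq3$ by two. The matrix is then tridiagonal of size $r-1$,
with all entries on the three diagonals equal to $1$, except that for
the first run the first entry is the loop value of the first colour.
This description is the same for (I) and (II), so the two towers have the
same second layer.

Now let $\lambda$ be the single run of length $5$ beginning with colour
$1$, and let $\mu$ be the word consisting of colour $2$. Truncate by the
idempotent which puts all strands in the class of colour $1$. This does
not kill $L(\lambda)$. In case (I) it kills $\Delta(\mu)$, so
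$D_{\mu\lambda}=0$. In case (II) it gives the contour algebra with $d=1$
and loop values $(1,2,-2)$. There $\lambda=\omega_3$ for the wall
$\omega=1\circ$, and $\mu$ is at distance $3$ from $\omega$. So
$D_{\mu\lambda}=1$ by Corollary \ref{contourcor}.
\end{ex}

Next we consider the axioms (A1--6) on their own. If the second layer
vanishes, then all standard modules are simple. Indeed, suppose that
this holds below $n$. By localisation, a further composition factor of
$\Delta_n(\mu)$ has level $n$. Restricting it and using (A5) gives
$|\mu|=n-2$, contrary to assumption. This is in essence the argument of
\cite[Theorem 1.1(ii)]{cmpx}. Semisimplicity follows if there is a
duality fixing the simple modules, but not in general.

\begin{ex}
Work over $\mathbb C$, and let $\mathcal D$ be the downwards Brauer
category \cite{ss}. Its objects are finite sets. A morphism $S\to T$ is
an injection $T\to S$ together with a perfect matching of the remaining
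elements of $S$. Consider covariant functors $Z$ from $\mathcal D$ to
vector spaces. The simple ones are Specht modules supported on sets of
one size, and $P_S=\mathbb C\mathcal D(S,-)$ is projective.

Put $R_1Z(S)=Z(S\sqcup\{*\})$. Since
$R_1P_S\cong\bigoplus_{s\in S}P_{S\setminus s}$, the functor $R_1$ has an
exact right adjoint $R_0Z(S)=\bigoplus_{s\in S}Z(S\setminus s)$. Its left
adjoint $R_2$ sends $P_S$ to $P_{S\sqcup\{*\}}$. Sorting morphisms
according to whether $*$ is matched gives a sequence
$$0\to R_1\to R_2\to R_0\to0$$
which is exact on projectives, and hence everywhere because $R_0$ is
exact. So $R_2$ is exact, and both $R_0$ and $R_1$ preserve injectives.

Suppose that $R_n$ has a finite filtration with sections $R_0$ and $R_1$.
Then it preserves limits, and has a left adjoint $R_{n+1}$. The
filtration splits on injectives, so it yields a filtration of $R_{n+1}$
with sections $R_1$ and $R_2$. We thus obtain exact functors $R_n$ for
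all $n$. For $n\geq2$, the composition factors of $R_n$ applied to a
simple functor are exactly those obtained by adding or removing a box.

Let $\cA_n$ consist of the finite-dimensional functors supported on
sizes $n,n-2,\ldots$. For $n\geq1$ the functor
$R_{n+1}:\cA_{n-1}\to\cA_n$ is exact and faithful. So is its right
adjoint $r_n$, which applies $R_n$ and discards the sets of size $n+1$.
Hence $\Pi_0=P_\emptyset$ and $\Pi_n=R_{n+1}\Pi_{n-1}$ are projective
generators. The algebras $A_n=\End(\Pi_n)^{\mathrm{op}}$ satisfy (A3),
with induction $R_{n+1}$ and restriction $r_n$.

Each simple $L\in\cA_{n-2}$ is a composition factor of $r_{n-1}r_nL$, so
$\dim\Hom(\Pi_n,L)\geq\dim\Hom(\Pi_{n-2},L)$. Thus $\Pi_{n-2}$ is a
summand of $\Pi_n$, which gives (A1), and globalisation is the inclusion
$\cA_{n-2}\subset\cA_n$. Non-invertible morphisms of $\mathcal D$ lower
size, so (A2) holds and all standard modules are simple. The restriction
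of $r_n$ to $\cA_{n-2}$ is the induction functor $R_n$, which gives (A4).
The rule for boxes gives (A5) and (A6).

We have constructed a tower of recollement whose second layer vanishes.
But $A_2$ is not semisimple, since the morphism $\{1,2\}\to\emptyset$
acts non-trivially on $P_{\{1,2\}}$.
\end{ex}

One case of the contour algebras of finite depth remains open here. If
$U_j(a_i)=0$ for some $j<d$, then there are walls below the last
branching level. Corollary \ref{contourcor} still gives the
multiplicities of the simple modules in the alcove and on the arms at
the other walls. We have not determined those of the simple modules
lying above a wall of level less than $d$.

\end{document}
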